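\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\MAC}[1]{\mathsf{MA}_{#1}(\mathrm{Cohen})}
\newcommand{\mC}{\mathfrak{m}_{\mathrm{C}}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\lsp}{\mathrm{lsp}}
\newcommand{\Add}{\mathrm{Add}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title{Maximal ladders and Martin's Axiom for Cohen forcing}
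\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lower finite lattice is an $n$-ladder if no element has more than $n$ lower covers. Notaro proved that, after adding $\aleph_m$ Cohen reals, every maximal $n$-ladder has cardinality at least $\aleph_{\min\{n-1,m\}}$. We show in $\mathsf{ZFC}$ that this conclusion is equivalent to Martin's Axiom for Cohen forcing and $\aleph_{m-1}$ dense sets, and that the instance $n=m+1$ already implies the axiom. In particular, a maximal $3$-ladder of cardinality $\aleph_1$ exists if and only if $2^{\omega_1}$ is the union of $\aleph_1$ nowhere dense sets. We also show that, for $\kappa\ge\dd$, a maximal $n$-ladder of cardinality $\kappa$ exists whenever an $n$-ladder of cardinality $\kappa$ does. Consequently, Notaro's bound is attained for all $m$ and $n$, and in $\mathsf L$ there are maximal $n$-ladders of each of the cardinalities $\aleph_1,\dots,\aleph_{n-1}$.
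\end{abstract}

\subjclass[2020]{Primary 03E05, Secondary 03E17, 03E50, 06A07}
\keywords{lattice, lower cover, maximal ladder, Ditor's problem, Cohen forcing, Martin's Axiom}
\maketitle

\section{Introduction}

A lattice is \emph{lower finite} if its principal ideals are finite. It is an \emph{$n$-ladder} if, in addition, none of its elements has more than $n$ lower covers. These lattices go back to Ditor \cite{Dit} and Dobbertin \cite{Dob}. Ditor bounded the cardinality of an $n$-ladder by $\aleph_{n-1}$, showed that the bound is attained for $n\le2$, and asked whether it is always attained.

The answer is now known to be independent of $\mathsf{ZFC}$, granted the consistency of a Mahlo cardinal. Wehrung \cite{Weh} obtained a $3$-ladder of cardinality $\aleph_2$ from a fragment of Martin's Axiom, and also from a morass. Notaro obtained $n$-ladders of cardinality $\aleph_{n-1}$ for all $n$ from square principles, hence in $\mathsf L$ \cite{NotS}. He later showed that there is no $3$-ladder of cardinality $\aleph_2$ after the L\'evy collapse of a Mahlo cardinal to $\omega_2$ \cite{NotD}.

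Wehrung's forcing argument gives more than one large ladder: it shows that small ladders can always be enlarged. Following \cite{NotM}, call an $n$-ladder \emph{maximal} if no $n$-ladder has a proper ideal isomorphic to it.

\begin{theorem*}[{Notaro, \cite[Theorem 3.5 and Corollary 3.6]{NotM}}]
Let $m>1$. In the extension by $\Add(\omega,\omega_m)$, each maximal $n$-ladder has at least $\aleph_{\min\{n-1,m\}}$ elements. In the extension by $\Add(\omega,\omega_\omega)$, each has exactly $\aleph_{n-1}$ elements.
\end{theorem*}

We sharpen this theorem in two ways. We find the exact hypothesis under which its conclusion holds, and we replace the lower bound by a description of all the cardinalities that occur.

For an infinite cardinal $\kappa$, let $\MAC{\kappa}$ be Martin's Axiom for $\kappa$ dense subsets of $\Add(\omega,\kappa)$. Equivalently, the space $2^\kappa$ is not the union of $\kappa$ nowhere dense sets. Let $\mC$ be the least $\kappa$ for which this fails. Then
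\[
\aleph_1\le\mC\le\cov(\mathcal M)\le\dd\le 2^{\aleph_0},
\]
where $\cov(\mathcal M)$ is the covering number of the meager ideal and $\dd$ is the dominating number. The inequality $\mC<\cov(\mathcal M)$ is consistent \cite{FSS}.

\begin{maintheorem}\label{thm:A}
For every integer $m\ge1$, the following are equivalent:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $\MAC{\aleph_{m-1}}$.
\item For every $k<m$, every lower finite lattice of cardinality at most $\aleph_k$ has a cofinal meet-subsemilattice which is a $(k+1)$-ladder.
\item For every $n\ge2$, every maximal $n$-ladder has cardinality at least $\aleph_{\min\{n-1,m\}}$.
\item Every maximal $(m+1)$-ladder has cardinality $\aleph_m$.
\end{enumerate}
In particular, all maximal $n$-ladders have cardinality $\aleph_{n-1}$, for all $n\ge 2$, if and only if $\mC\ge\aleph_\omega$.
\end{maintheorem}

The implications (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4) are essentially in \cite[\S3]{NotM}, which builds on \cite[\S7]{Weh}. The new implication is (4)$\Rightarrow$(1). It rests on the following result.

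\begin{maintheorem}\label{thm:B}
If $\mC=\aleph_k$ with $k<\omega$, then there is a maximal $(k+2)$-ladder of cardinality $\aleph_k$.
\end{maintheorem}

Wehrung \cite[\S4]{Weh} asked whether $\mathsf{ZFC}$ proves that every $3$-ladder of cardinality $\aleph_1$ has a cofinal meet-subsemilattice which is a $2$-ladder. Notaro constructed counterexamples from $\dd=\aleph_1$ and from $\clubsuit$, the latter of breadth $2$ \cite[\S\S4--5]{NotM}. Both hypotheses imply $\mC=\aleph_1$. By Theorem~\ref{thm:A}, Wehrung's statement is equivalent to $\MAC{\aleph_1}$. For instance, $\cov(\mathcal M)=\aleph_1$ suffices for a counterexample. We make no claim about the breadth of our examples.

Our next theorem says that, from $\dd$ onward, maximality puts no restriction on cardinality.

\begin{maintheorem}\label{thm:C}
Let $n\ge2$ and $\kappa\ge\dd$. If there is an $n$-ladder of cardinality $\kappa$, then there is a maximal $n$-ladder of cardinality $\kappa$.
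\end{maintheorem}

The case $n=3$, $\kappa=\aleph_1$ is Notaro's result from $\dd=\aleph_1$. As in \cite{NotM}, let $\lsp_n$ be the set of cardinalities of maximal $n$-ladders. Let $\mu_n$ be the largest cardinality of an $n$-ladder.

\begin{maincorollary}\label{cor:D}
Let $m\ge1$ and $n\ge2$.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item If $2^{\aleph_0}\le\aleph_m$, then $\Add(\omega,\omega_m)$ forces
\[
\lsp_n=\{\kappa:\aleph_{\min\{n-1,m\}}\le\kappa\le\mu_n\}.
\]
\item If $\mathsf{V=L}$, then $\lsp_n=\{\aleph_1,\dots,\aleph_{n-1}\}$, and $\Add(\omega,\omega_m)$ forces $\lsp_n=\{\aleph_{\min\{n-1,m\}},\dots,\aleph_{n-1}\}$.
\end{enumerate}
\end{maincorollary}

Thus Notaro's bound is optimal for all $m$ and $n$. Part (2) also answers \cite[Question 10]{NotM} positively.

Section~\ref{sec:prel} collects the preliminaries. Section~\ref{sec:ext} contains a generic extension result, which is used in Section~\ref{sec:main} to prove Theorems~\ref{thm:B} and~\ref{thm:A}. Theorem~\ref{thm:C} and Corollary~\ref{cor:D} are proved in Section~\ref{sec:dom}. Section~\ref{sec:open} describes what we have not settled.

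\section{Preliminaries}\label{sec:prel}

\subsection{Notation and basic concepts}
Let $L$ be a lower finite lattice, and write ${\downarrow}x=\{y\in L:y\le x\}$. An \emph{ideal} is a nonempty, downward closed, upward directed subset. An infinite subset of $L$ generates an ideal of the same cardinality. For an ideal $I$, let $\pi_I(x)$ be the greatest element of $I\cap{\downarrow}x$. The map $\pi_I$ preserves meets, and $\pi_I\circ\pi_J=\pi_{I\cap J}$ for all ideals $I,J$.

If $C$ is a cofinal meet-subsemilattice of $L$, then above each element of $L$ there is a least element of $C$. Hence $C$ is a lower finite lattice in the induced order. If $L$ is infinite, then $|C|=|L|$.

\subsection{Ladders and maximality}
\begin{definition}
For a lower finite lattice $L$, let $\lambda(L)$ be the least $n\ge1$ such that some cofinal meet-subsemilattice of $L$ is an $n$-ladder. If there is no such $n$, let $\lambda(L)=\infty$.
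\end{definition}

We use the following two results.

\begin{theorem}[Ditor, \cite{Dit}]\label{thm:ditor}
An $n$-ladder has at most $\aleph_{n-1}$ elements.
\end{theorem}

\begin{theorem}[{Notaro, \cite[Theorem 2.9]{NotM}}]\label{thm:char}
For $n\ge2$, an $n$-ladder $L$ is maximal if and only if $\lambda(L)=n$.
\end{theorem}

Every $n$-ladder is an ideal of a maximal $n$-ladder. Indeed, pass to proper extensions as long as possible and take unions at limit stages; the process stops by Theorem~\ref{thm:ditor}. In particular, $\mu_n\in\lsp_n$. By taking ideals, we also see that there are $n$-ladders of every infinite cardinality $\kappa\le\mu_n$.

\begin{lemma}\label{lem:drop}
Let $K$ be a lower finite lattice with $\lambda(K)<\infty$, and let $I$ be an ideal of $K$. If $|I|=\aleph_k$ and $|K|=\aleph_{k+j}$, where $1\le j<\omega$, then $\lambda(I)\le\lambda(K)-j$.
\end{lemma}
\begin{proof}
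By inserting ideals of the intermediate cardinalities, we may assume $j=1$. Let $n=\lambda(K)$, as witnessed by $C\subseteq K$. Since $C$ is uncountable, $n\ge2$. Choose an ideal $J$ of $C$ of cardinality $\aleph_k$ that contains an upper bound of each element of $I$. Then $J$ is a proper ideal of $C$. By Theorem~\ref{thm:char}, it has a cofinal meet-subsemilattice $C'$ which is an $(n-1)$-ladder. The set $D=\pi_I[C']$ is a cofinal meet-subsemilattice of $I$.

We count lower covers in $D$ as in the proof of \cite[Theorem 2.9]{NotM}. Given $x\in D$, let $y$ be the least element of $C'$ with $\pi_I(y)=x$. Let $p=\pi_I(q)$, with $q\in C'$, be a lower cover of $x$ in $D$. Then $q\wedge y<y$, so $y$ has a lower cover $q'\ge q\wedge y$ in $C'$. By the choice of $y$ we have $p\le\pi_I(q')<x$, whence $\pi_I(q')=p$. Thus $x$ has at most $n-1$ lower covers in $D$.
\end{proof}

\subsection{Martin's Axiom for Cohen forcing}
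A \emph{block sequence} on a set $X$ is a sequence $\langle c_l:l<\omega\rangle$ of finite partial functions from $X$ to $2$ with pairwise disjoint domains. Empty terms are allowed. The next lemma is standard; compare the chopped reals of \cite[\S5]{Bla}.

\begin{lemma}\label{lem:MA}
For infinite cardinals $\theta\le\kappa$, the following are equivalent:
\begin{enumerate}[label={\upshape(\alph*)}]
\item Any $\kappa$ dense open subsets of $2^\theta$ have a common point.
\item The same holds in every product of at most $\theta$ nonempty countable discrete spaces.
\item For any $\kappa$ block sequences on $\theta$, some $g\in2^\theta$ extends a term of each.
\end{enumerate}
\end{lemma}
\begin{proof}
(a)$\Rightarrow$(b). After adding one-point factors, the product is $\prod_{\xi<\theta}A_\xi$. Fix surjections $e_\xi:\omega\to A_\xi$. Say that $g\in2^{\theta\times\omega}$ codes $e_\xi(l)$ at $\xi$ if $l$ is least with $g(\xi,l)=1$. For each $\xi$, the functions that code a value at $\xi$ form a dense open set. For each dense open $D\subseteq\prod_\xi A_\xi$, so do the functions that code some finite partial function all of whose total extensions lie in $D$. Apply (a) to these sets.

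(b)$\Rightarrow$(c). The functions extending a term of a given block sequence form a dense open set.

(c)$\Rightarrow$(a). Let $D$ be dense open. We define a block sequence such that every total extension of any of its terms lies in $D$. Let $a$ be the union of the domains of $c_0,\dots,c_{l-1}$. Treating the finitely many $e\in2^a$ in turn, find a finite partial function $c_l$ on $\theta\setminus a$ such that, for each $e\in 2^a$, all total extensions of $e\cup c_l$ lie in $D$.
\end{proof}

We write $\mathsf{MA}_\kappa(2^\theta)$ for these equivalent statements, so $\MAC{\kappa}$ is $\mathsf{MA}_\kappa(2^\kappa)$. By (b), $\MAC{\kappa}$ holds exactly when $\kappa<\mC$. The Baire category theorem gives $\MAC{\aleph_0}$.

\section{Generic extensions of ladders}\label{sec:ext}

Wehrung \cite[\S\S6--7]{Weh} and Notaro \cite[Proposition 3.3]{NotM} cut a lattice into countable layers and choose a generic chain in each layer. We refine their method by allowing side branches on these chains. This costs one more lower cover, and it lets the generic set meet sets of the following kind, which need not be cofinal.

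\begin{definition}
Let $E$ be a lattice and $y\in E$. A set $W\subseteq E$ is a \emph{fan at $y$} if for every $z\ge y$ there is $w\in W$ with $w\wedge z=y$.
\end{definition}

The layers come from the next lemma, a variant of \cite[Claim 3.3.1]{NotM}. Decompositions of this kind go back to Davies \cite{Dav}. Given a map $x\mapsto I(x)$ from a lattice to its ideals, call an ideal $H$ \emph{closed} if $I(y)\subseteq H$ for all $y\in H$.

\begin{lemma}\label{lem:layers}
Let $d<\omega$, let $E$ be a lower finite lattice with $|E|\le\aleph_d$, and let $c(x)\subseteq E$ be countable for each $x\in E$. There are countable ideals $I(x)$ such that, for every $x\in E$:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\{x\}\cup c(x)\subseteq I(x)$;
\item $I(x)$ is closed;
\item $\{y\in I(x):I(y)\ne I(x)\}$ is the union of at most $d$ closed ideals.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $d$. For $d=0$, let $I(x)=E$. For $d>0$, write $E$ as an increasing union of ideals $E_\gamma$, $\gamma<\omega_d$, each of cardinality at most $\aleph_{d-1}$ and containing $c(x)$ for all its elements $x$. Put $E_{<\gamma}=\bigcup_{\beta<\gamma}E_\beta$.

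Suppose that $I(x)\subseteq E_{<\gamma}$ has been defined for all $x\in E_{<\gamma}$. Let $c'(x)=I(x)$ for these $x$, and $c'(x)=c(x)$ for the other $x\in E_\gamma$. The induction hypothesis for $E_\gamma$ and $c'$ gives a map $I'$. Put $I(x)=I'(x)$ for $x\in E_\gamma\setminus E_{<\gamma}$.

We have $I(y)\subseteq I'(y)$ for all $y\in E_\gamma$, so an ideal closed for $I'$ is closed for $I$. Hence (a) and (b) hold for $x\in E_\gamma\setminus E_{<\gamma}$. For such $x$, the set in (c) equals
\[
\{y\in I'(x):I'(y)\neq I'(x)\}\cup\bigl(I(x)\cap E_{<\gamma}\bigr).
\]
The first part is the union of at most $d-1$ closed ideals. The second is empty or a closed ideal.
\end{proof}

\begin{proposition}\label{prop:ext}
Let $d<\omega$ and assume $\MAC{\aleph_d}$. Suppose that:
\begin{itemize}
\item $E$ is a lower finite lattice with $|E|\le\aleph_d$;
\item $K$ and $M$ are ideals of $E$, and $M$ is countable;
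\item $U\supseteq K$ is a cofinal subset of $E$, and whether $x\in U$ depends only on $\pi_M(x)$;
\item $\mathcal W$ is a set of at most $\aleph_d$ pairs $(y,W)$, where $W\subseteq U$ is a fan at $y$.
\end{itemize}
Then $E$ has a cofinal meet-subsemilattice $B$, with $K\subseteq B\subseteq U$, such that:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item every element of $B\setminus K$ has at most $d+3$ lower covers in $B$;
\item if $(y,W)\in\mathcal W$ and $y\in B$, then $W\cap B\ne\emptyset$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:layers} with $c(x)=M$ for all $x$. A \emph{layer} is a class of the equivalence relation $I(x)=I(y)$. For a layer $s$, let $I_s$ be the common value of $I$ on $s$, and let $\pi_s=\pi_{I_s}$. Layers are countable, since $s\subseteq I_s$. For $x\in E$, put
\[
P(x)=\{\pi_H(x):H\text{ is a closed ideal}\}.
\]
We record four facts.
\begin{enumerate}[label=(P\arabic*)]
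\item $x\in P(x)\subseteq{\downarrow}x$, and $P(v)\subseteq P(x)$ for $v\in P(x)$.
\item If $v\in P(x)\cap s$, then $v=\pi_s(x)$.
\item If $u\le x$ and $u\in s$, then $u\le\pi_s(x)\in P(x)\cap s$.
\item If $x\in U$, then $P(x)\subseteq U$.
\end{enumerate}
For (P1), note that the intersection of two closed ideals is closed. For (P2), if $v=\pi_H(x)$ with $H$ closed, then $v\in I_s\subseteq H$. For (P3), we have $I_s=I(u)\subseteq I(\pi_s(x))\subseteq I_s$. For (P4), every closed ideal contains $M$, so $\pi_M$ is constant on $P(x)$.

Call a finite set $Q\subseteq s\setminus K$ \emph{admissible} if:
\begin{enumerate}[label=(\roman*)]
\item whenever $u,v\in Q$ and $u\wedge v\in s\setminus K$, we have $u\wedge v\in Q$;
\item each element of $Q$ has at most two lower covers in $Q$;
\item $Q$ has at most two maximal elements.
\end{enumerate}

A \emph{schedule} is a function $\sigma$ that assigns to each layer $s$ and each $i<\omega$ a value $\sigma(s,i)\in(s\setminus K)\cup\{*\}$. We think of $\sigma(s,i)$ as a proposal made at time $i$, and of $*$ as no proposal. Given $\sigma$, put $B_0=K$. Obtain $B_{i+1}$ from $B_i$ by adding every $x=\sigma(s,i)\neq *$ such that
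\[
x\in U,\qquad P(x)\setminus\{x\}\subseteq B_i,\qquad \bigl((B_i\cap s)\setminus K\bigr)\cup\{x\}\text{ is admissible}.
\]
Let $B=\bigcup_iB_i$. Then $K\subseteq B\subseteq U$, each set $(B_i\cap s)\setminus K$ is admissible, and $P(x)\subseteq B_i$ whenever $x\in B_i$.

\begin{claim}\label{cl:any}
For every schedule, $B$ is closed under meets and satisfies {\upshape(1)}.
\end{claim}
\begin{proof}
Let $x,x'\in B_i$. If $x\wedge x'\in K$, then $x\wedge x'\in B$. Otherwise, let $s$ be the layer of $x\wedge x'$. By (P3), $\pi_s(x)$ and $\pi_s(x')$ belong to $(B_i\cap s)\setminus K$. Their meet is $x\wedge x'$, which lies in $B_i$ by (i).

Now let $x\in B\setminus K$ lie in the layer $s$, and choose $i$ with $B\cap{\downarrow}x\subseteq B_i$. Consider the following elements of $B$, all strictly below $x$:
\begin{itemize}
\item $\pi_K(x)$;
\item the lower covers of $x$ in $(B_i\cap s)\setminus K$, of which there are at most two;
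\item the projections of $x$ to the at most $d$ ideals in Lemma~\ref{lem:layers}(c).
\end{itemize}
An element of $B$ strictly below $x$ lies in $K$, in $s\setminus K$, or in $I_s\setminus s$. In each case it lies below one of the listed elements. So every lower cover of $x$ in $B$ is on the list.
\end{proof}

The schedules form a product of at most $\aleph_d$ countable discrete spaces. We shall choose $\sigma$ generically.

A \emph{condition} is a partial schedule $r$ with domain $\Sigma\times t$, where $\Sigma$ is a finite set of layers and $t<\omega$, such that $P(x)\subseteq\bigcup\Sigma$ for every value $x\ne*$ of $r$. By induction on $i\le t$, the set $B_i\cap\bigcup\Sigma$ is the same for all schedules extending $r$. We may therefore define
\[
B(r)=K\cup\Bigl(B_t\cap\bigcup\Sigma\Bigr),\qquad Q_s(r)=(B(r)\cap s)\setminus K.
\]
Each $Q_s(r)$ is admissible, $B(r)\setminus K$ is finite, and $P(x)\subseteq B(r)$ for $x\in B(r)$. By filling in the value $*$, any finite partial schedule extends to a condition, with $\Sigma$ and $t$ as large as desired. Enlarging a condition $r$ in this way does not change $B(r)$.

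\begin{claim}\label{cl:insert}
Let $r$ be a condition and $x\in U$. Suppose that $Q_s(r)\cup\{v\}$ is admissible whenever $s$ is a layer and $v\in(P(x)\cap s)\setminus K$. Then some condition $r'\supseteq r$ satisfies $B(r')=B(r)\cup P(x)$.
\end{claim}
\begin{proof}
We may assume that $\dom r=\Sigma\times t$ with $P(x)\subseteq\bigcup\Sigma$. List $P(x)\setminus K$ as $v_0,\dots,v_{l-1}$, with smaller elements first. At time $t+j$, propose $v_j$ in its layer and $*$ in the other layers of $\Sigma$. By (P2), the $v_j$ lie in different layers. By (P1), (P4) and the hypothesis, each proposal is accepted.
\end{proof}

\begin{claim}\label{cl:top}
For every condition $r$ and every $y\in E$, there are a condition $r'\supseteq r$ and $z\in B(r')$ such that $y\le z$ and $B(r')\setminus K\subseteq{\downarrow}z$.
\end{claim}
\begin{proof}
Choose $z\in U$ above $y$ and above every element of $B(r)\setminus K$. If $v\in(P(z)\cap s)\setminus K$, then $v=\pi_s(z)$ is an upper bound of $Q_s(r)$. Since $Q_s(r)$ has at most two maximal elements, $Q_s(r)\cup\{v\}$ is admissible. Apply Claim~\ref{cl:insert}.
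\end{proof}

\begin{claim}\label{cl:fan}
Let $r$ be a condition and let $(y,W)\in\mathcal W$ with $y\in B(r)$. Then some condition $r''\supseteq r$ satisfies $W\cap B(r'')\neq\emptyset$.
\end{claim}
\begin{proof}
Take $r'$ and $z$ from Claim~\ref{cl:top}, and choose $w\in W$ with $w\wedge z=y$. We verify the hypothesis of Claim~\ref{cl:insert} for $r'$ and $w$. Let $v\in(P(w)\cap s)\setminus K$, so that $v=\pi_s(w)$, and put $Q=Q_s(r')$.

Since $y,z\in B(r')$, (P3) has two consequences. First, if $Q\ne\emptyset$, then $\pi_s(z)$ is its greatest element. Second, if some element of $s\setminus K$ lies below $y$, then $\pi_s(y)\in Q$.

If $v\le z$, then $v\le y\le w$. Hence $v=\pi_s(y)\in Q$, and there is nothing to check. Suppose that $v\nleq z$. For $u\in Q$ we have $u\in I_s$ and $u\le z$, so
\begin{equation}\label{eq:meet}
u\wedge v=u\wedge w=u\wedge y=u\wedge\pi_s(y).
\end{equation}
If this element lies in $s\setminus K$, then $\pi_s(y)\in Q$, and so $u\wedge v\in Q$. Thus $Q\cup\{v\}$ satisfies (i).

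No element of $Q$ lies above $v$, so adding $v$ does not change the lower covers of the elements of $Q$. If $u\in Q$ lies below $v$, then \eqref{eq:meet} gives $u\le\pi_s(y)\le v$, with $\pi_s(y)\in Q$. So $v$ has at most one lower cover in $Q\cup\{v\}$, and (ii) holds. Finally, (iii) holds because $Q$ is empty or has a greatest element.
\end{proof}

By Claim~\ref{cl:top}, for each $y\in E$ the set of schedules for which $B$ has an element above $y$ has dense interior. For $(y,W)\in\mathcal W$ and $i<\omega$, consider the set of schedules for which
\[
y\notin B_i\quad\text{or}\quad W\cap B\ne\emptyset.
\]
It also has dense interior. Indeed, extend a given finite partial schedule to a condition $r$ with domain $\Sigma\times t$, where $y\in\bigcup\Sigma$ and $t\ge i$. If $y\notin B(r)$, then $y\notin B_i$ for every schedule extending $r$. Otherwise Claim~\ref{cl:fan} applies.

There are at most $\aleph_d$ such sets, so by Lemma~\ref{lem:MA}(b) some schedule lies in all of them. Its set $B$ is cofinal and satisfies (2), and Claim~\ref{cl:any} gives the rest.
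\end{proof}

Without side branches, the argument reduces to that of Wehrung and Notaro.

\begin{corollary}[{cf.\ \cite[Proposition 3.3]{NotM}}]\label{cor:chain}
Let $d<\omega$. If $\MAC{\aleph_d}$ holds, then $\lambda(E)\le d+1$ for every lower finite lattice $E$ with $|E|\le\aleph_d$.
\end{corollary}
\begin{proof}
Repeat the proof with $K=M=\{0\}$, $U=E$ and $\mathcal W=\emptyset$, taking the admissible sets to be the finite chains. Claims~\ref{cl:insert} and~\ref{cl:top} remain valid, and Claim~\ref{cl:fan} is not needed. In Claim~\ref{cl:any}, the layer of $x$ now contributes at most one element to the list. Moreover, $\pi_K(x)=0$ is a lower cover of $x$ only if it is the sole lower cover. So $B$ is a $(d+1)$-ladder.
\end{proof}

Together with Theorem~\ref{thm:char}, this gives
\begin{equation}\label{eq:lower}
\min\lsp_n\ge\min\{\mC,\aleph_{n-1}\}\qquad(n\ge2).
\end{equation}

\section{A maximal $(k+2)$-ladder of cardinality $\aleph_k$}\label{sec:main}

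Throughout this section, fix an integer $k\ge1$. We prove Theorem~\ref{thm:B} in three steps. First, we code $\aleph_k$ block sequences into a $(k+2)$-ladder. Next, we show that a witness to the nonmaximality of this ladder yields a partial function, with a large domain, that is compatible with a term of each sequence. Finally, we turn such partial functions into total ones.

\subsection{Coding block sequences}
Let $X=\omega_k\times\dots\times\omega_1$, with elements written $x=(x_k,\dots,x_1)$. Take distinct symbols $a^i_\xi$ for $1\le i\le k$ and $\xi<\omega_i$, and let $V$ be the set of these symbols. For $x\in X$, put
\[
A(x)=\{a^i_{x_i}:1\le i\le k\}.
\]
Let $\Omega$ be the disjoint union of $V$, $\omega$ and $X\times\omega$. For $y\subseteq\Omega$ and $x\in X$, write $y[x]=\{t<\omega:(x,t)\in y\}$.

Let $F$ be the family of finite sets $y\subseteq\Omega$ such that, for every $x\in X$:
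\begin{enumerate}[label=(F\arabic*)]
\item if $A(x)\subseteq y$, then $y[x]=y\cap\omega$;
\item if $A(x)\nsubseteq y$, then $|y[x]|\le1$ and $y[x]$ is disjoint from $y\cap\omega$.
\end{enumerate}
The family $F$ is closed under intersections. Indeed, if $A(x)\subseteq y\cap y'$, then (F1) applies to both sets. Otherwise (F2) applies to one of them, and its conclusion passes to subsets. Moreover, for finite $A\subseteq V$ and $H\subseteq\omega$, the set
\[
A\cup H\cup\{(x,t):A(x)\subseteq A,\ t\in H\}
\]
belongs to $F$. So every finite subset of $\Omega$ is contained in a member of $F$. Hence $F$, ordered by inclusion, is a lower finite lattice of cardinality $\aleph_k$ whose meet is intersection.

Let $c$ be a finite partial function from $X$ to $2$. We say that $y\in F$ \emph{displays} $c$ if, for each $x\in\dom c$, the set $y[x]$ is a singleton $\{t\}$ with $t\equiv c(x)\pmod2$.

\begin{proposition}\label{prop:code}
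Assume $\MAC{\aleph_{k-1}}$, and let $\mathcal C$ be a family of at most $\aleph_k$ block sequences on $X$. Then $F$ has a cofinal meet-subsemilattice $L$ which is a $(k+2)$-ladder and has the following property: for each sequence in $\mathcal C$ there is $a\in V$ such that every $y\in L$ with $a\in y$ displays a term of that sequence.
\end{proposition}
\begin{proof}
Say that $x\in X$ is \emph{untouched} by $y\in F$ if $A(x)\nsubseteq y$ and $y[x]=\emptyset$. All but finitely many $x$ are untouched by a given $y$.

Suppose that every point of $\dom c$ is untouched by $y$, and let $t<\omega$. Let $W(y,c,t)$ consist of all sets $y\cup p$, where $p:\dom c\to\omega$ is a function, viewed as a subset of $X\times\omega$, such that
\[
p(x)\ge t,\qquad p(x)\notin y\cap\omega,\qquad p(x)\equiv c(x)\pmod 2
\]
for all $x\in\dom c$. Each member of $W(y,c,t)$ belongs to $F$, displays $c$, and displays everything that $y$ displays.

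For $\delta\le\omega_k$, let $X_\delta=\{x\in X:x_k<\delta\}$ and
\[
\Omega_\delta=\bigl(V\setminus\{a^k_\xi:\delta\le\xi<\omega_k\}\bigr)\cup\omega\cup(X_\delta\times\omega),\qquad F_\delta=\{y\in F:y\subseteq\Omega_\delta\}.
\]
Every finite subset of $\Omega_\delta$ is contained in a member of $F_\delta$, and $y\cap\Omega_\delta\in F_\delta$ for all $y\in F$. For $\delta<\omega_k$ we have $|F_\delta|\le\aleph_{k-1}$.

Every block sequence on $X$ is a block sequence on some $X_\delta$ with $\delta<\omega_k$. So we can choose block sequences $\langle c^\delta_l:l<\omega\rangle$ on $X_\delta$, for $\delta<\omega_k$, among which every member of $\mathcal C$ occurs. At unused indices we take the sequence of empty functions.

We construct sets $L_\delta$, for $\delta\le\omega_k$, such that:
\begin{enumerate}[label=(L\arabic*)]
\item $L_\delta$ is a cofinal meet-subsemilattice of $F_\delta$ and a $(k+2)$-ladder;
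\item if $\gamma<\delta$, then $L_\gamma\subseteq L_\delta$, and $y\cap\Omega_\gamma\in L_\gamma$ for all $y\in L_\delta$;
\item if $y\in L_\delta$ and $\dom c\subseteq X_\delta$ is untouched by $y$, then $W(y,c,t)\cap L_\delta\ne\emptyset$ for all $t$;
\item if $\delta=\gamma+1$ and $a^k_\gamma\in y\in L_\delta$, then $y$ displays some $c^\gamma_l$.
\end{enumerate}
By (L2), $L_\gamma=L_\delta\cap F_\gamma$ is downward closed in $L_\delta$. So an element gains no lower covers after it has been added.

To obtain $L_0$, apply Corollary~\ref{cor:chain} to $F_0$. Here (L3) is trivial, because $X_0=\emptyset$. At limit stages take unions; this preserves (L1)--(L3).

Suppose that $L_\delta$ is given, where $\delta<\omega_k$. Write $a=a^k_\delta$ and put
\[
E=\{y\in F_{\delta+1}:y\cap\Omega_\delta\in L_\delta\}.
\]
This family is closed under intersections. For $y\in L_\delta$, it contains
\[
y\cup\{a\}\cup\{(x,t):x_k=\delta,\ A(x)\subseteq y\cup\{a\},\ t\in y\cap\omega\}.
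\]
By (L1), every finite subset of $\Omega_{\delta+1}$ is contained in such a set. Thus $E$ is a cofinal meet-subsemilattice of $F_{\delta+1}$, and $L_\delta=E\cap F_\delta$ is an ideal of $E$.

\begin{claim}\label{cl:isfan}
If $y\in E$ and $\dom c\subseteq X_{\delta+1}$ is untouched by $y$, then for every $t$ the set $W(y,c,t)\cap E$ is a fan at $y$ in $E$.
\end{claim}
\begin{proof}
Let $z\in E$ contain $y$. Choose $t'\ge t$ greater than all second coordinates of the pairs in $z\cap(X\times\omega)$. By (L3), there is $p_0$ such that
\[
(y\cap\Omega_\delta)\cup p_0\in W(y\cap\Omega_\delta,\,c\restriction X_\delta,\,t')\cap L_\delta.
\]
Extend $p_0$ to a function $p$ on $\dom c$, using values of the required parities that are at least $t'$ and lie outside $y\cap\omega$. Then $w=y\cup p$ belongs to $W(y,c,t)\cap E$. By the choice of $t'$, we have $w\cap z=y$.
\end{proof}

Let $U$ be the set of $y\in E$ such that either $a\notin y$ or $y$ displays some $c_l^\delta$. Clearly $L_\delta\subseteq U$. Given $y\in E$, the domain of some $c^\delta_l$ is untouched by $y$, because these domains are pairwise disjoint. Claim~\ref{cl:isfan} then provides an element of $U$ above $y$. Thus $U$ is cofinal in $E$.

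Whether $y\in U$ depends only on the intersection of $y$ with the countable set
\[
\Omega^*=\{a\}\cup\bigcup_{l<\omega}\bigl((\dom c^\delta_l)\times\omega\bigr).
\]
Choose a countable ideal $M$ of $E$ with $\Omega^*\subseteq\bigcup M$. For $y\in E$, some $u\in M$ contains the finite set $y\cap\Omega^*$, and $y\cap u\subseteq\pi_M(y)\subseteq y$. Hence $\pi_M(y)\cap\Omega^*=y\cap\Omega^*$. So membership in $U$ depends only on $\pi_M(y)$.

Let $\mathcal W$ be the set of pairs $(y,W(y,c,t)\cap E)$ as in Claim~\ref{cl:isfan} with $y\in U$. There are at most $\aleph_{k-1}$ of them. Each of these fans is contained in $U$, since its members contain the same symbols from $V$ as $y$ and display whatever $y$ displays.

Apply Proposition~\ref{prop:ext} with $d=k-1$ and $K=L_\delta$, and let $L_{\delta+1}$ be the resulting set $B$. Conclusion (1) gives (L1), and conclusion (2) gives (L3). Properties (L2) and (L4) follow from $L_\delta\subseteq B\subseteq U\subseteq E$. This completes the recursion.

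Put $L=L_{\omega_k}$. If $a^k_\delta\in y\in L$, then $y\cap\Omega_{\delta+1}$ displays some $c^\delta_l$ by (L2) and (L4). Hence so does $y$.
\end{proof}

\subsection{Decoding a cofinal $(k+1)$-ladder}
Let $X^0$ be a one-point set and $X^j=\omega_j\times X^{j-1}$ for $j\geq 1$. We identify $X^k$ with $X$. A subset of $X^0$ is \emph{large} if it is nonempty. For $j\ge1$, a set $Y\subseteq X^j$ is \emph{large} if the section $\{\nu:(\beta,\nu)\in Y\}$ is large for all but fewer than $\aleph_j$ many $\beta<\omega_j$. Large sets are nonempty.

The next proof combines Kuratowski's choice of free tuples \cite{Kur} with a count of lower covers. For $k=1$, a related count appears in \cite[\S5]{NotM}.

\begin{lemma}\label{lem:decode}
Let $C$ be a cofinal meet-subsemilattice of $F$ which is a $(k+1)$-ladder. There is a large set $Y\subseteq X$ such that, for each $x\in Y$, at most one $t$ satisfies $y[x]=\{t\}$ for some $y\in C$.
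\end{lemma}
\begin{proof}
For finite $b\subseteq\Omega$, let $\cl(b)$ be the least member of $C$ containing $b$. For $A\subseteq V$, let $A^*$ be the union of the sets $\cl(b)$ with $b\subseteq A\cup\omega$ finite. Then $|A^*|\le|A|+\aleph_0$. Let $Y$ be the set of $x\in X$ such that, for $1\le i\le k$,
\[
a^i_{x_i}\notin\bigl(\{a^j_\xi:1\le j<i,\ \xi<\omega_j\}\cup\{a^j_{x_j}:i<j\le k\}\bigr)^*.
\]
Once $x_k,\dots,x_{i+1}$ are fixed, the $i$th requirement excludes at most $\aleph_{i-1}$ values of $x_i$. So $Y$ is large.

Suppose that $x\in Y$, that $y,y'\in C$, and that $y[x]=\{t\}$ and $y'[x]=\{t'\}$ with $t\ne t'$. Put
\[
b=A(x)\cup\{t,\,t',\,(x,t),\,(x,t')\},
\]
and consider the following $k+2$ subsets of $b$:
\[
\{(x,t)\},\qquad\{(x,t')\},\qquad b_i=\bigl(A(x)\setminus\{a^i_{x_i}\}\bigr)\cup\{t,t'\}\quad(1\le i\le k).
\]
The closure of each is a proper subset of $\cl(b)$. For the first two, this is witnessed by $y$ and $y'$. For $b_i$, the definition of $Y$ gives $a^i_{x_i}\notin\cl(b_i)$. So each of the $k+2$ sets is contained in a lower cover of $\cl(b)$ in $C$.

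Suppose that $w\in F$ contains two of these sets. If they are $b_i$ and $b_j$, then $A(x)\subseteq w$. In the other cases, $w[x]$ has two elements or meets $w\cap\omega$, so $A(x)\subseteq w$ by (F2). In all cases, $t$ and $t'$ both lie in $w[x]$ or both lie in $w\cap\omega$. By (F1), $b\subseteq w$.

Thus no lower cover of $\cl(b)$ in $C$ contains two of the sets. Hence $\cl(b)$ has at least $k+2$ lower covers in $C$, a contradiction.
\end{proof}

\subsection{From partial functions to Martin's Axiom}
For $1\le j\le k$, consider the following statement.
\begin{itemize}
\item[$(*)_j$] For any $\aleph_k$ block sequences on $X^j$, there are a large set $Y\subseteq X^j$ and a function $G:Y\to2$ that is compatible with a term of each sequence.
\end{itemize}
Here two functions are compatible if they agree on their common domain.

\begin{lemma}\label{lem:glue}
$(*)_k$ implies $\MAC{\aleph_k}$.
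\end{lemma}
\begin{proof}
Write $\kappa=\aleph_k$. For $2\le j\le k$, the statement $(*)_j$ implies $(*)_{j-1}$. To see this, copy the given sequences onto $\{\beta\}\times X^{j-1}$ for every $\beta<\omega_j$, apply $(*)_j$, and restrict $G$ to one large section. So $(*)_j$ holds for $1\le j\le k$.

We prove $\mathsf{MA}_\kappa(2^{\omega_j})$ by induction on $j=1,\dots,k$, using Lemma~\ref{lem:MA}(c). Given $\kappa$ block sequences on $\omega_j$, let $\mathcal D$ be the family of all their translates under the maps $\beta\mapsto\xi+\beta$, for $\xi<\omega_j$. Then $|\mathcal D|\le\kappa$. It suffices to find $\xi<\omega_j$ and $g:[\xi,\omega_j)\to2$ such that $g$ extends a term of each member of $\mathcal D$ that is a block sequence on $[\xi,\omega_j)$. The function $\beta\mapsto g(\xi+\beta)$ then works for the original sequences.

For $j=1$, this follows from $(*)_1$, because a large subset of $\omega_1$ contains a final segment. In particular, Lemma~\ref{lem:MA}(b), applied to the complements of points in $2^\omega$, shows that $\kappa<2^{\aleph_0}$.

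Let $j\ge2$ and $Z=X^{j-1}$, so that $|Z|=\aleph_{j-1}$. By the Hewitt--Marczewski--Pondiczery theorem, $2^\theta$ is separable for $\theta\le2^{\aleph_0}$ \cite[Theorem 2.3.15]{Eng}. Fix a dense set $\{f_e:e<\omega\}\subseteq2^{\omega_j}$. For $\langle d_l:l<\omega\rangle\in\mathcal D$ and a finite partial function $u$ from $Z$ to $\omega$, define a block sequence on $\omega_j\times Z$ by
\begin{equation}\label{eq:twist}
c_l(\beta,\nu)=d_l(\beta)+f_{u(\nu)}(\beta)\pmod 2\qquad(\beta\in\dom d_l,\ \nu\in\dom u).
\end{equation}
There are at most $\kappa$ such sequences. Let $G:Y\to2$ be given by $(*)_j$ for them. Since $Y$ is large, there are $\xi<\omega_j$ and points $\nu(\beta)\in Z$ such that $(\beta,\nu(\beta))\in Y$ for all $\beta\in[\xi,\omega_j)$. For $h\in\omega^Z$, define $g_h:[\xi,\omega_j)\to2$ by
\[
g_h(\beta)=G(\beta,\nu(\beta))+f_{h(\nu(\beta))}(\beta)\pmod2.
\]

Let $\langle d_l:l<\omega\rangle\in\mathcal D$ be a block sequence on $[\xi,\omega_j)$. The set of $h$ for which $g_h$ extends some $d_l$ is open. We check that it is dense. Given a finite partial function $u$, choose $l$ such that $G$ is compatible with the function $c_l$ of \eqref{eq:twist}. If $\beta\in\dom d_l$ and $\nu(\beta)\in\dom u$, then $g_h(\beta)=d_l(\beta)$ for every $h\supseteq u$. For each $\nu\notin\dom u$, use the density of the $f_e$ to choose $h(\nu)$ so that
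\[
f_{h(\nu)}(\beta)=d_l(\beta)+G(\beta,\nu)\pmod2
\]
for the finitely many $\beta\in\dom d_l$ with $\nu(\beta)=\nu$. This defines $h\supseteq u$ with $g_h\supseteq d_l$.

By the induction hypothesis and Lemma~\ref{lem:MA}(b), some $h\in\omega^Z$ lies in all these dense open sets. The function $g_h$ is as required.
\end{proof}

We can now prove the first two main theorems.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $\mC=\aleph_k$. Then $k\ge1$, the axiom $\MAC{\aleph_{k-1}}$ holds, and $\MAC{\aleph_k}$ fails. By Lemma~\ref{lem:glue}, some family $\mathcal C$ witnesses the failure of $(*)_k$. Let $L$ be the $(k+2)$-ladder given by Proposition~\ref{prop:code}. It is cofinal in $F$, so $|L|=\aleph_k$.

Suppose that $L$ is not maximal. By Theorem~\ref{thm:char}, some cofinal meet-subsemilattice $C$ of $L$, and hence of $F$, is a $(k+1)$-ladder. Take $Y$ from Lemma~\ref{lem:decode}. For $x\in Y$, let $G(x)$ be the parity of the unique $t$ such that $y[x]=\{t\}$ for some $y\in C$. If there is no such $t$, let $G(x)=0$.

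Then $G$ is compatible with every function displayed by a member of $C$. Every $a\in V$ belongs to a member of $C$, so each sequence in $\mathcal C$ has a term displayed by a member of $C$. This contradicts the choice of $\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Corollary~\ref{cor:chain} gives (1)$\Rightarrow$(2). Assume (2), and let $L$ be an $n$-ladder with $|L|<\aleph_{\min\{n-1,m\}}$. Then $\lambda(L)\le n-1$, so $L$ is not maximal by Theorem~\ref{thm:char}. This gives (3), and (4) follows from (3) by Theorem~\ref{thm:ditor}.

Finally, suppose that (4) holds and (1) fails. Then $\mC=\aleph_k$ for some $k$ with $1\le k<m$. By Theorem~\ref{thm:B}, there is a maximal $(k+2)$-ladder $L$ of cardinality $\aleph_k$. Since $k+2\le m+1$, the lattice $L$ is an ideal of a maximal $(m+1)$-ladder $K$. By (4), $|K|=\aleph_m$. Lemma~\ref{lem:drop} now gives
\[
\lambda(L)\le(m+1)-(m-k)=k+1,
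\]
contradicting the maximality of $L$.
\end{proof}

\section{Maximal ladders and the dominating number}\label{sec:dom}

In this section we prove Theorem~\ref{thm:C}. As in \cite[\S4]{NotM}, a dominating family is used to make one coordinate grow much faster than another. We iterate this device to obtain a sequence of lattices along which $\lambda$ is unbounded but never increases by more than one.

\begin{proposition}\label{prop:tower}
Let $K$ be a lower finite lattice with $|K|\ge\dd$. There are lower finite lattices $K=K_0,K_1,K_2,\dots$, all of cardinality $|K|$, such that $r\le\lambda(K_r)$ and $\lambda(K_{r+1})\le\lambda(K_r)+1$ for every $r<\omega$.
\end{proposition}
\begin{proof}
Closing a dominating family under finite changes, we obtain a family $\{e_y:y\in K\}\subseteq\omega^\omega$ that is cofinal in the pointwise order. Put
\[
f_y(i)=\max\{e_x(j):x\le y,\ j\le i\}.
\]
This family is also cofinal, and $f_y(i)$ is nondecreasing in both $y$ and $i$. With the convention $v_0=0$, let
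\[
K_r=\{(y,v_1,\dots,v_r)\in K\times\omega^r:v_{i+1}\ge f_y(v_i)\text{ for all }i<r\}.
\]
The set $K_r$ is cofinal in $K\times\omega^r$, and it is closed under meets by monotonicity. So it is a lower finite lattice of cardinality $|K|$.

\begin{claim}
$\lambda(K_{r+1})\le\lambda(K_r)+1$.
\end{claim}
\begin{proof}
For $w=(y,v_1,\dots,v_r)\in K_r$, let $\varphi(w)=f_y(v_r)$. The map $\varphi$ preserves order. Suppose that a cofinal meet-subsemilattice $C$ of $K_r$ is an $n$-ladder. Then
\[
C'=\{(w,v)\in C\times\omega:v\ge\varphi(w)\}
\]
is a cofinal meet-subsemilattice of $K_{r+1}$. If $(w,v)\in C'$, then $(w',v)\in C'$ for every $w'\le w$ in $C$. Hence a lower cover of $(w,v)$ in $C'$ is either $(w,v-1)$ or $(w',v)$ for a lower cover $w'$ of $w$ in $C$. So $C'$ is an $(n+1)$-ladder.
\end{proof}

It remains to prove that $\lambda(K_r)\ge r$, and we may assume $r\ge2$. Let $C$ be a cofinal meet-subsemilattice of $K_r$, and let $S$ be its projection to $\omega^r$. Call a tuple $s\in\omega^i$, where $i\le r$, \emph{extendible} if for every $f\in\omega^\omega$ some $v\in S$ extends $s$ and satisfies
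\[
v_{j+1}\ge f(v_j)\qquad\text{for }i\le j<r.
\]
An extendible tuple of length $r$ belongs to $S$. The empty tuple is extendible: given $f$, the cofinality of $C$ provides $(y,v)\in C$ with $f_y\ge f$.

\begin{claim}
If $s$ is extendible and has length $i<r$, then $s^\frown t$ is extendible for infinitely many $t$.
\end{claim}
\begin{proof}
Otherwise there is $t_0$ such that, for each $t\ge t_0$, some $h_t\in\omega^\omega$ witnesses that $s^\frown t$ is not extendible. Put
\[
f(a)=\max\bigl(\{a,t_0\}\cup\{h_t(a):t_0\le t\le a\}\bigr).
\]
Let $v\in S$ witness the extendibility of $s$ for $f$, and put $t=v_{i+1}$. Then $t\ge t_0$, and $v_j\ge t$ for all $j>i$. Hence $v_{j+1}\ge h_t(v_j)$ for $i<j<r$, contrary to the choice of $h_t$.
\end{proof}

Using the claim, build $u^1,\dots,u^r\in S$ one coordinate at a time, keeping all initial segments extendible. At coordinate $i$, choose $u^i_i$ first, and then choose $u^j_i>u^i_i$ for all $j\ne i$.

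Let $c_i\in C$ project to $u^i$, and put $d_i=\bigwedge_{j\ne i}c_j\in C$. Then $d_j\le c_i$ for $j\ne i$, while coordinate $i$ shows that $d_i\nleq c_i$. Let $z$ be the join of $d_1,\dots,d_r$ in $C$. Each $z\wedge c_i$ is strictly below $z$, so it lies below a lower cover of $z$ in $C$. An element above two of the $z\wedge c_i$ is above every $d_j$, so these lower covers are distinct. Thus $z$ has at least $r$ lower covers in $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Apply Proposition~\ref{prop:tower} to an $n$-ladder $K$ of cardinality $\kappa$. Then $\lambda(K_0)\le n\le\lambda(K_n)$, so the least $r$ with $\lambda(K_r)\ge n$ satisfies $\lambda(K_r)=n$. Let $L$ be a cofinal meet-subsemilattice of $K_r$ which is an $n$-ladder. Then $|L|=\kappa$. Every cofinal meet-subsemilattice of $L$ is also one of $K_r$, so $\lambda(L)=n$. By Theorem~\ref{thm:char}, $L$ is maximal.
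\end{proof}

\begin{corollary}\label{cor:spectrum}
For every $n\ge2$,
\[
\bigl\{\kappa:\min\{\dd,\aleph_{n-1}\}\le\kappa\le\mu_n\bigr\}\subseteq\lsp_n\subseteq\bigl\{\kappa:\min\{\mC,\aleph_{n-1}\}\le\kappa\le\mu_n\bigr\}.
\]
In particular, there is a maximal $n$-ladder of cardinality at most $\dd$.
\end{corollary}
\begin{proof}
The second inclusion is \eqref{eq:lower}. Let $\kappa$ belong to the first set. If $\kappa\ge\dd$, apply Theorem~\ref{thm:C}. Otherwise $\kappa=\aleph_{n-1}=\mu_n\in\lsp_n$. For the last assertion, note that $\min\{\dd,\mu_n\}\in\lsp_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
(1) In the ground model, $\aleph_m^{\aleph_0}=\aleph_m\cdot2^{\aleph_0}=\aleph_m$. Hence $2^{\aleph_0}=\aleph_m$ in the extension. By the countable chain condition, any family of $\aleph_{m-1}$ block sequences on $\omega_{m-1}$ is added by $\aleph_{m-1}$ of the Cohen reals. The remaining Cohen reals add a generic element of $2^{\omega_{m-1}}$, which extends a term of each sequence. So $\mC=\dd=\aleph_m$ in the extension, and Corollary~\ref{cor:spectrum} applies.

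(2) Under $\mathsf{V=L}$ we have $\mC=\dd=\aleph_1$, and there is an $n$-ladder of cardinality $\aleph_{n-1}$ by \cite{NotS}. It remains one in every cardinal-preserving extension. Thus $\mu_n=\aleph_{n-1}$ both in $\mathsf L$ and in its Cohen extensions. Apply Corollary~\ref{cor:spectrum} and (1).
\end{proof}

\section{Open questions}\label{sec:open}

Theorem~\ref{thm:A} determines when the lower bound $\aleph_{\min\{n-1,m\}}$ holds for all $n$ simultaneously. For an individual $n$, our results give equality in \eqref{eq:lower} when $\mC\ge\aleph_{n-2}$ and when $\mC=\dd$. We have not settled the remaining case.

\begin{question}
Is $\min\lsp_n=\min\{\mC,\aleph_{n-1}\}$ for every $n\ge2$? In particular, does $\mC=\aleph_1$ imply that there is a maximal $4$-ladder of cardinality $\aleph_1$?
\end{question}

By Corollary~\ref{cor:spectrum}, any gap in $\lsp_n$ lies strictly between $\mC$ and $\dd$.

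\begin{question}
Is $\lsp_n$ always an interval of cardinals?
\end{question}

\end{document}
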